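# From weak to strong disorder: the length of shortest-weight paths in random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of edges on geodesics of first passage percolation on a random $d$-regular graph, for a continuous weight law that may depend arbitrarily on the number $n$ of vertices. One explicit parameter of the law determines the length of the longest geodesic up to a squared logarithm. Geodesics always have $O_P(n^{1/3})$ edges, and we characterize the laws for which this order is attained. For weights $e^{aZ}$ we prove the crossover from weak to strong disorder predicted in the physics literature. With $s$ proportional to $a$ and $1\ll s\ll n^{1/3}$, the typical, single-source maximal and all-pairs maximal lengths are asymptotic to $1$, $e$ and $3.5911\ldots$ times $s\log(n/s^3)$. For larger $s$ all three have order $n^{1/3}$. We also extend the theorem of Amini and Peres from exponential weights to every fixed continuous law.

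## 1. Introduction

Fix $d\ge3$ and let $G$ be a uniformly random $d$-regular graph on $\{1,\dots,n\}$. Give its edges independent weights with a continuous law $F$ on $(0,\infty)$, which may depend on $n$. Write $w(\gamma)$ for the weight of a path, $|\gamma|$ for its number of edges, and $\operatorname{dist}$ for weighted distance. Let $\pi(x,y)$ be the *geodesic*, the path of least weight from $x$ to $y$. We study
$$H_0=|\pi(1,2)|,\qquad H_1=\max_y|\pi(1,y)|,\qquad H_2=\max_{x,y}|\pi(x,y)|.$$

### 1.1 Previous work

For a fixed law (*weak disorder*), geodesics should have order $\log n$ edges. For an extremely broad law (*strong disorder*), they are the paths of the minimum spanning tree, which Braunstein et al. [8] predicted to have order $n^{1/3}$ edges.

For weights $e^{aZ}$ with $Z$ uniform on $(0,1)$, Sreenivasan et al. [13] predicted the full crossover on sparse random networks. The length should be of order $a\log(n^{1/3}/a)$ for $a\ll n^{1/3}$, and of order $n^{1/3}$ beyond. Chen et al. [9] asked which laws produce strong disorder and proposed a heuristic criterion.

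The best rigorous results I know are the following.

- For exponential weights, Amini and Peres [5] found the limits of $H_1/\log n$ and $H_2/\log n$. On the complete graph, Addario-Berry, Broutin and Lugosi [2] had shown that $H_2/\log n\to3.5911\ldots$.
- For a fixed law with a density, Bhamidi, van der Hofstad and Hooghiemstra [7] proved a central limit theorem for $H_0$ in the configuration model.
- On the complete graph with weights $E^s$, $E$ exponential, Eckhoff, Goodman, van der Hofstad and Nardi [10] proved a central limit theorem for $H_0$ with mean $s\log(n/s^3)$, for $1\ll s\ll n^{1/3}$. Fixed $s$ is treated in [6].
- The minimum spanning tree has diameter of order $n^{1/3}$, and a scaling limit, on the complete graph [3, 1] and on the random $3$-regular graph [4].

These results leave open the crossover on sparse graphs, the longest geodesics for general weights, and the whole range between $s\asymp n^{1/3}$ and the spanning tree limit.

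### 1.2 Results

Put $\nu=d-1$ and $Q(u)=F^{-1}(u/\nu)$ for $0<u<\nu$. Give each edge an independent *label* $U$, uniform on $(0,\nu)$, and the weight $Q(U)$. An edge is *$u$-open* if $U\le u$. This percolation is critical at $u=1$. Define
$$I=\int_0^1Q(u)\,du,\qquad \varepsilon_*=\inf\{\varepsilon>0:\ 2\varepsilon Q(1+\varepsilon)\ge I\}\in(0,\tfrac12],\qquad \xi=1/\varepsilon_*.$$
Roughly, a path of $\xi$ subcritical edges weighs as much as one edge of label $1+1/\xi$.

**Theorem 1 (every weight law).** For every $\delta>0$ there are $C$ and $n_0$, depending only on $d$ and $\delta$, with the following property. For $n\ge n_0$ and every continuous $F$, put $L=\min(\xi,n^{1/3})$. Then with probability at least $1-\delta$,
$$L/C\ \le\ H_2\ \le\ CL\log^2(2n/L^3).$$

Thus $H_2=O_P(n^{1/3})$ for every sequence of laws. It has order $n^{1/3}$ if and only if $\liminf\xi n^{-1/3}>0$.

Next let $Z$ have a bounded density $p$ that is continuous and positive at its $1/\nu$-quantile $z_c$. Consider the weights $e^{aZ}$ with $a=a(n)>0$, and put
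$$s=\frac{a}{\nu\,p(z_c)}.$$
This includes the model of [13], where $s=a/\nu$, as well as powers of uniform or exponential variables.

**Theorem 2 (the crossover).**

(a) If $s\to\infty$ and $s=o(n^{1/3})$, then in probability
$$\frac{(H_0,H_1,H_2)}{s\log(n/s^3)}\longrightarrow(1,\ e,\ 3.5911\ldots).$$
The last constant is the root of $\alpha\log\alpha-\alpha=1$.

(b) If $\liminf sn^{-1/3}>0$, then $H_i/n^{1/3}$ and $n^{1/3}/H_i$ are tight for $i=0,1,2$.

The constants in (a) depend on neither $d$ nor $Z$. Letting $a$ grow very fast in (b) shows that the minimum spanning tree has typical distance and diameter of order $n^{1/3}$ for every $d\ge3$.

**Theorem 3 (every fixed law).** Let $X$ have a fixed continuous law $F$. Define $\lambda$ by $\nu\,\mathbb Ee^{-\lambda X}=1$, and let $\Psi(\theta)=-\log(\nu\,\mathbb Ee^{-\theta\lambda X})$. Then for $i=0,1,2$, in probability,
$$\frac{H_i}{\log n}\longrightarrow\alpha_i:=\inf_{\theta>1}\frac{\theta-1+i}{\Psi(\theta)}.$$

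No moment assumption is needed. The case $i=0$ is known when $F$ has a density [7], and exponential $F$ gives the theorem of [5]. The constants in Theorem 2(a) are the $\alpha_i$ for $\Psi(\theta)=\log\theta$.

I do not know whether the square in Theorem 1 can be removed, and I do not obtain a limit law when $s\asymp n^{1/3}$.

### 1.3 Method

A vertex starts about $u^k$ paths of $k$ edges that are $u$-open. A given path avoids the giant $v$-open cluster with probability at most $v^{-4k/3}$. Hence long $u$-open paths must meet the giant cluster of a *strictly lower* level. This lets us trim a geodesic from both ends, level by level, down to level $1+1/L$.

Nested giant clusters were used for the spanning tree in [3]. To work near criticality we use that one bad path forces many, a counting device in the spirit of [12]. The observation that light paths tend to be geodesics is from [2, 5]. The stopped explorations of Section 5 play the role of the initial phase in [10].

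## 2. Tools

Constants $c,C$ depend only on $d$, and in Sections 5–6 also on the fixed data of the theorem being proved. Paths are self-avoiding, and "whp" means with probability tending to one. We use the Harris and BK inequalities [11].

We work in the configuration model, in which $dn$ half-edges are matched uniformly. It is connected whp and simple with probability bounded below, and given simplicity it is uniform [14]. So it suffices to prove the theorems there.

Changing $Q$ at one point, we may assume $2\varepsilon_*Q(1+\varepsilon_*)=I$. Then
$$\int_0^{1+\varepsilon}Q\le3\varepsilon Q(1+\varepsilon)\qquad(\varepsilon_*\le\varepsilon<\nu-1).\tag{1}$$
A given $k$-edge path has its label sequence in $\mathcal A\subset(0,\nu)^k$ with probability $\nu^{-k}|\mathcal A|$, where $|\mathcal A|$ is Lebesgue volume. With $\varphi(\theta)=\int_0^\nu e^{-\theta Q(u)}du$, we have
$$|\{\text{sequences of weight}\le t\}|\le e^{\theta t}\varphi(\theta)^k\qquad(\theta>0).\tag{2}$$

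A *history* is a set of edges, with labels, that have been revealed by an exploration or conditioned to be present. Their endpoints are *touched*, the other half-edges are *free*, and the other edges are *fresh*. Given a history, the free half-edges are matched uniformly and the fresh labels are independent and uniform.

Given a history of $h\le n/10$ edges, the expected number of fresh $k$-edge paths with prescribed first and last half-edges is at most
$$\nu^{k-1}/(dn-2h-2k).\tag{3}$$
Indeed, there are $\nu^{k-1}$ non-backtracking walks, and the last pairing is prescribed. In particular, the expected number of fresh paths between two given vertices with labels in $\mathcal A$ is at most $C|\mathcal A|/n$.

A union bound also shows that the next $T\le n/10$ pairings land on at least half the vertices of a given set $S$ with probability at most
$$(CT/n)^{|S|/2}.\tag{4}$$

### 2.1 A first moment bound

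**Lemma 4.** Let $\varepsilon>0$ and $r=\lceil1/\varepsilon\rceil$. In any fixed multigraph of maximum degree at most $d$, a given vertex starts a $(1+\varepsilon)$-open path of $r$ edges with probability at most $C\varepsilon$. Its $(1+\varepsilon)$-open cluster has at least $\varepsilon^{-2}$ vertices with probability at most $C\varepsilon$.

*Proof.* We may assume $\varepsilon\le1$. Put $p=(1+\varepsilon)/\nu$. Let $a_i$ be the supremum of the probability of starting an open $i$-edge path, over all such graphs and all starting vertices of degree at most $\nu$. Splitting according to the first edge and using Harris' inequality gives $1-a_{i+1}\ge(1-pa_i)^\nu$.

So $a_r$ is at most the probability that a $\mathrm{Bin}(\nu,p)$ branching process survives $r$ generations, which is at most $C(\varepsilon+1/r)$. Starting from degree $d$ costs at most a factor $2$.

If there is no open path of $r$ edges, the cluster equals the open ball of radius $r$. That ball has expected size at most $Cr$, so Markov's inequality gives the second claim. ∎

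**Lemma 5.** Let $\varepsilon>0$, $r=\lceil1/\varepsilon\rceil$ and $\mathcal A\subset(0,\nu)^k$. To each $k$-edge path $\gamma$ attach an event $E_\gamma$ that depends on the graph and the labels off $\gamma$, and is preserved when those labels increase. Suppose the expected number of paths satisfying $E_\gamma$ is at most $\beta\,dn\nu^{k-1}$. This holds if $\mathbb P(E_\gamma\mid\gamma\text{ present})\le\beta$ for all $\gamma$.

Call $\gamma$ *marked* if its labels lie in $\mathcal A$, the event $E_\gamma$ holds, and $\gamma$ extends to a longer path by $r$ edges at each end that are $(1+\varepsilon)$-open. Then
$$\mathbb P(\text{there are at least $r$ marked paths})\le Cn\varepsilon^3|\mathcal A|\beta.$$
The same holds for fresh paths, given a history.

*Proof.* Fix the graph. By the BK inequality and Lemma 4, the two extensions exist with probability at most $C\varepsilon^2$. By Harris' inequality this event is negatively correlated with $E_\gamma$. Both events are independent of the labels on $\gamma$. Averaging over the graph, the expected number of marked paths is at most $Cn\varepsilon^2|\mathcal A|\beta$. Apply Markov's inequality. ∎

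In particular, Lemma 5 bounds the probability that some $(1+\varepsilon)$-open path with at least $k+3r$ edges has *all* its $k$-edge subpaths in $\mathcal A$ and satisfying $E_\gamma$. We mostly use it in this form.

### 2.2 A second moment bound

Fix a history of $h$ edges and disjoint vertex sets $A,B$, with one free half-edge designated at each of their vertices. Let $\mathcal K\subset\{1,\dots,\bar k\}$. A *candidate* is a fresh path from a designated half-edge of $A$ to one of $B$, with length in $\mathcal K$, whose interior vertices are untouched and outside $A\cup B$.

Let $f$ be a probability density on $(0,\nu)$ and put $f(\gamma)=\prod_{e\in\gamma}f(U_e)$. Let "good" be any property of a candidate $\gamma$ that implies
$$f(\gamma)\le\Lambda_0,\qquad f(\gamma')\le\Lambda\ \text{ for all subpaths }\gamma',\tag{5}$$
where $\Lambda\ge1$. The property may depend on the whole weighted graph.

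**Lemma 6.** Suppose that each candidate, when conditioned to be present and given independent labels of density $f$, is good with probability at least $1-\beta$. Then a good candidate exists with probability at least $1-C\Delta$, where
$$\Delta=\beta+\frac{\bar k(h+|A|+|B|+\bar k)}n+\frac{\bar k\Lambda}{|A|}+\frac{\bar k\Lambda}{|B|}+\frac{\bar k^3\Lambda}n+\frac{\Lambda_0n}{|A||B||\mathcal K|}.$$

*Proof.* Assume $\Delta$ is small. Let $\Sigma$ and $\Sigma'$ be the sums of $f(\gamma)$ over good candidates and over all candidates, respectively. Put $\mu=|A||B||\mathcal K|/(\nu dn)$. Weighting by $f$ multiplies the expected number of $k$-edge paths by $\nu^{-k}$ and gives their labels density $f$. So (3) gives $\mathbb E\Sigma'\le(1+C\Delta)\mu$.

Each intermediate step of a non-backtracking walk lands on a new allowed vertex with probability at least $1-C(h+|A|+|B|+\bar k)/n$. The last step hits a prescribed half-edge with probability at least $1/(dn)$. Hence $\mathbb E\Sigma\ge(1-C\Delta)\mu$.

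Condition on a candidate $\gamma$ with labels satisfying (5). Any other candidate consists of $j\ge1$ runs of edges outside $\gamma$, alternating with subpaths of $\gamma$. Each shared subpath contributes a factor at most $\Lambda$. Including these factors, the choices are bounded as follows.

- The first half-edge of the first run contributes at most $|A|+C\bar k\Lambda$.
- The last half-edge of the last run contributes at most $|B|+C\bar k\Lambda$.
- Each of the $j-1$ intermediate shared subpaths, with its two adjoining half-edges, contributes at most $C\bar k^2\Lambda$.
- The lengths of the runs contribute at most $|\mathcal K|\bar k^{j-1}$.

Applying (3) to the runs in turn, the conditional mean of $\Sigma'$ is at most
$$\Lambda_0+\frac{(|A|+C\bar k\Lambda)(|B|+C\bar k\Lambda)|\mathcal K|}{\nu(dn-2h-4\bar k)}\sum_{j\ge1}\Big(\frac{C\bar k^3\Lambda}n\Big)^{j-1}\le(1+C\Delta)\mu.$$
So $\mathbb E\Sigma^2\le(1+C\Delta)\mu^2$, and Cauchy–Schwarz finishes the proof. ∎

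### 2.3 Growth of open clusters

Let $1<u=1+\varepsilon<\nu$. Given a history of $h$ edges, declare a set $A$ of free half-edges *active*. At each step of the *search*, pair an active half-edge and reveal the label. Paired half-edges cease to be active. If the edge is $u$-open and leads to an untouched vertex carrying no half-edge of $A$, that vertex is *discovered* and its other $\nu$ half-edges become active. Let $S_t$ be the number of active half-edges after $t$ steps.

**Lemma 7.** Fix $\kappa_0$ and $\rho\in(0,1/9]$. Suppose $0<\kappa\le\kappa_0$ and
$$\frac u\nu\sum_{i=0}^{\nu-1}e^{-i\kappa}\ge1+2\rho\varepsilon.\tag{6}$$
There is $c_1=c_1(d,\kappa_0,\rho)>0$ such that the following holds if $h+|A|+T\le c_1\varepsilon n$. In any search order, with probability at least $1-e^{-8\kappa|A|/9}$,
$$S_t>\rho(\varepsilon t+|A|)\quad\text{for all }t\le T.$$
On this event at least $(T-|A|)/\nu$ vertices are discovered in $T$ steps, and:

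(a) in breadth-first order, they have depth at most $1+C(\rho\varepsilon)^{-1}\log(1+\varepsilon T/|A|)$;

(b) if the descendants of each half-edge of $A$ are exhausted before the next is used, all vertices discovered after step $|A|/(\rho\varepsilon)+1$ lie in one open cluster.

*Proof.* A step lands on a touched vertex, or one carrying a half-edge of $A$, with probability at most $Cc_1\varepsilon$. In that case $S$ falls by at most $2$. Otherwise its increment $Y$ equals $\nu-1$ with probability $u/\nu$ and $-1$ with the remaining probability. By (6),
$$\mathbb Ee^{-\kappa Y}=1-(e^\kappa-1)\Big(\frac u\nu\sum_{i<\nu}e^{-i\kappa}-1\Big)\le1-2\rho\varepsilon\kappa.$$
The first kind of step adds at most $C(d,\kappa_0)c_1\varepsilon\kappa$ to this expectation. So for small $c_1$, the process $e^{-\kappa(S_t-\rho\varepsilon t)}$, stopped when $S$ vanishes, is a supermartingale. The maximal inequality gives the probability bound.

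If $V$ vertices are discovered, then $0<S_T\le|A|-T+\nu V$, which gives the count. If generation $g$ ends at step $t_g$, then $t_{g+1}-t_g\ge S_{t_g}/2$. Hence $\varepsilon t_g+|A|$ grows by a factor at least $1+\rho\varepsilon/2$ per generation, proving (a). In (b), a new half-edge of $A$ is used only when $S_t\le|A|$, which forces $t\le|A|/(\rho\varepsilon)$. ∎

The *standard choice* is $\kappa=\frac{3\log u}{2(\nu-1)}$. By the AM–GM inequality the left side of (6) is then at least $u^{1/4}$, so (6) holds with some $\rho=\rho(d)$. The failure probability becomes $u^{-4|A|/(3(\nu-1))}$. A $k$-edge path carries at least $(\nu-1)k$ other half-edges, and for that many the bound is $u^{-4k/3}$.

## 3. The giant cluster

Let $\mathcal G_u$ be the set of vertices whose $u$-open cluster has at least $n^{2/3}$ vertices.

**Proposition 8.** Let $u=1+\varepsilon<\nu$, and suppose $N_\varepsilon=n\varepsilon^3$ exceeds a large constant.

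(i) Fix a history of at most $n^{2/3}$ edges and a set $A$ of at most $\nu n^{1/3}$ free half-edges. Except with probability $u^{-4|A|/(3(\nu-1))}$, some vertex carrying one of them lies in a cluster of fresh $u$-open edges with at least $n^{2/3}$ vertices.

(ii) Except with probability $C/N_\varepsilon$, any two vertices of $\mathcal G_u$ are joined by a $u$-open path with at most $C\varepsilon^{-1}\log N_\varepsilon$ edges.

(iii) Suppose $\varepsilon\ge\varepsilon_*$. Except with probability $C/N_\varepsilon$, any two $(1+\varepsilon N_\varepsilon)$-open paths that have at least $6\lceil1/\varepsilon\rceil$ edges and meet $\mathcal G_u$ are within weighted distance $CQ(u)\log N_\varepsilon$ of each other.

*Proof.* Write $N=N_\varepsilon$, and let "open" mean $u$-open.

**(i)** Use Lemma 7(b) with the standard choice and $T=\lceil4\nu n^{2/3}\rceil$. Here $T/(\varepsilon n)=O(N^{-1/3})$ and $|A|/(\rho\varepsilon)=O(n^{2/3}N^{-1/3})$.

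**(ii)** In this part, distances count open edges. Let $k=\lceil M\varepsilon^{-1}\log N\rceil$ with $M$ a large constant. For a $k$-edge path $\gamma$, let $E_\gamma$ be the event that fewer than $n^{2/3}$ vertices lie within distance $C\varepsilon^{-1}\log N$ of $\gamma$, using edges off $\gamma$. By Lemma 7(a) it has probability at most $u^{-4k/3}$.

By Lemma 5, except with probability $CNu^{-k/3}\le C/N$, every open path of $2k$ edges has a subpath for which $E_\gamma$ fails. A vertex of $\mathcal G_u$ either starts such a path or has its whole cluster within distance $2k$. So, for an integer $R\le C\varepsilon^{-1}\log N$, every vertex of $\mathcal G_u$ is *large*: its open ball of radius $R$ has at least $n^{2/3}$ vertices.

Call $(x,y)$ *bad* if both vertices are large and their distance exceeds $2R$. We claim that
$$\mathbb P((x,y)\text{ is bad})\le C\varepsilon^2e^{-N^{1/4}}.\tag{7}$$
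Put $b=n^{2/3}/(2dR)$. Reveal the open ball of $x$ one generation at a time. Stop when it has at least $\varepsilon^{-2}$ vertices and its last generation contains a set $S$ of at least $b$ vertices with free half-edges.

When the ball first has $\varepsilon^{-2}$ vertices, it has at most $n^{2/3}/2$. From then until we stop, each new generation has fewer than $db$ vertices. So if $x$ is large, we stop before radius $R$, having revealed at most $dn^{2/3}$ edges. By Lemma 4, we stop with probability at most $C\varepsilon$.

Now explore breadth-first from $y$ along fresh open edges, one pairing at a time. If the pair is bad, we find $n^{2/3}$ vertices without creating an open edge to $S$. Finding the first $\varepsilon^{-2}$ has probability at most $C\varepsilon$, and at least $n^{2/3}/2$ pairings follow. While half of $S$ has not been hit, each pairing creates an open edge to $S$ with probability at least $cb/n$. Using (4),
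$$\mathbb P((x,y)\text{ is bad})\le C\varepsilon\big(C\varepsilon e^{-cbn^{-1/3}}+2^{-b}\big).$$
This gives (7), because $bn^{-1/3}\ge cN^{1/3}/\log N$ and $b\ge cN^{2/3}/(\varepsilon\log N)$.

If two vertices of $\mathcal G_u$ are more than $4R$ apart, their balls of radius $R$ supply $n^{4/3}$ bad pairs. By (7) and Markov's inequality, that many bad pairs exist with probability at most $CN^{2/3}e^{-N^{1/4}}$.

**(iii)** Put $\varepsilon'=\varepsilon N$ and $r=\lceil1/\varepsilon'\rceil$. We may assume the two paths are disjoint. Let $\sigma$ be an open path between them with fewest edges. By (ii), $|\sigma|\le4R$. We can extend $\sigma$ along the two paths by $3r$ edges at each end.

Let $k$ be the multiple of $r$ in $[|\sigma|+r,|\sigma|+2r)$. At least $r$ subpaths of the extended path have $k$ edges and contain $\sigma$, and each has $r$ further edges at both ends. If $w(\sigma)\ge xQ(u)$, their labels lie in the set $\mathcal A_k$ defined by three conditions:

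- all labels are at most $1+\varepsilon'$;
- all but the first $2r$ and last $2r$ are at most $u$;
- the labels that are at most $u$ have total weight at least $xQ(u)$.

Using $e^y\le1+2y$ on $[0,1]$ and (1), the exponential Markov inequality gives
$$|\mathcal A_k|\le e^{-x}(u+6\varepsilon)^k\big(\min(\nu,1+\varepsilon')+6\varepsilon\big)^{4r}\le e^{-x}N^{C}.$$
There are at most $CN\log N$ values of $k$, and $n\varepsilon'^3=N^4$. Apply Lemma 5 with $\beta=1$ and $x$ a large multiple of $\log N$. ∎

## 4. Proof of Theorem 1

### 4.1 Upper bound

Let $\varepsilon_0=\max(\varepsilon_*,Kn^{-1/3})$ and $u_0=1+\varepsilon_0$. Define
$$u_{j+1}=u_j^{7/6},\qquad\varepsilon_j=u_j-1,\qquad N_j=n\varepsilon_j^3,\qquad k_j=\lceil M\varepsilon_j^{-1}\log N_j\rceil.\tag{8}$$
We first choose $M=M(d)$ large and then $K=K(d,\delta)$ large, so that $k_j\le n^{1/3}$. Let $J$ be the last index with $u_J<\nu$. For $j\le J$ we have $\frac76\varepsilon_j\le\varepsilon_{j+1}\le C\varepsilon_j$.

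For a path $\gamma$ with $k_j$ edges, let $E^j_\gamma$ be the event that, after the edges of $\gamma$ are deleted, no vertex of $\gamma$ lies in a $u_j$-open cluster of at least $n^{2/3}$ vertices. Proposition 8(i) gives
$$\mathbb P(E^j_\gamma\mid\gamma\text{ present})\le u_j^{-4k_j/3}.\tag{9}$$
The $u_{j+1}$-open label sequences have volume at most $u_j^{7k_j/6}$. By Lemma 5, except with probability $CN_ju_j^{-k_j/6}\le C/N_j$,
$$\text{every $u_{j+1}$-open path with $2k_j$ edges meets }\mathcal G_{u_j}.\tag{10}$$
Assume (10) and Proposition 8(iii) for all $j\le J$. The total failure probability is at most $C/K^3$. Let $W_j=CQ(u_j)\log N_j$ be the bound in Proposition 8(iii).

Take any geodesic $\pi_{J+1}$. We construct nested subpaths $\pi_J\supset\dots\supset\pi_0$ with $w(\pi_j)\le W_j$.

The path $\pi_{j+1}$ has at most $C\log N_j$ edges that are not $u_{j+1}$-open, since each weighs at least $Q(u_{j+1})$. For $j=J$ it has none. So every stretch of $Ck_j\log N_j$ edges contains $2k_j$ consecutive $u_{j+1}$-open edges.

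If $\pi_{j+1}$ is too short to contain two disjoint such stretches, let $\pi_j$ be empty. Otherwise choose open subpaths $\Gamma,\Gamma'$ of $2k_j$ edges in its first and last stretch, and let $\pi_j$ be the part between them. Both meet $\mathcal G_{u_j}$ by (10). As $\pi_{j+1}$ is a geodesic, $w(\pi_j)=\operatorname{dist}(\Gamma,\Gamma')\le W_j$.

The total number of edges removed is at most
$$C\sum_jk_j\log N_j\le C\varepsilon_0^{-1}\log^2N_0.$$
It remains to bound $|\pi_0|$.

*Case $\varepsilon_0=\varepsilon_*$.* Since $4^{-y}\le1-3y/4$ on $[0,1]$,
$$\int_0^{u_0}4^{-Q(u)/Q(u_0)}du\le u_0-\frac{3I}{4Q(u_0)}=1-\frac{\varepsilon_0}2.$$
So the $u_0$-open sequences of length $k_0$ and weight at most $Q(u_0)$ have volume at most $4(1-\varepsilon_0/2)^{k_0}$. By Lemma 5, except with probability $C/N_0$, every $u_0$-open path of $2k_0$ edges weighs at least $Q(u_0)$. So does every path that is not $u_0$-open. Cutting $\pi_0$ into blocks of $2k_0$ edges gives $|\pi_0|\le Ck_0\log N_0$, as required.

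*Case $\varepsilon_0=Kn^{-1/3}$.* Here $L\ge n^{1/3}/K$. Put $r=\lceil1/\varepsilon_0\rceil$. All but $2r$ vertices of a $u_0$-open path start two edge-disjoint open paths of $r$ edges. By Lemma 4 and BK, the expected number of such vertices in the graph is at most $Cn\varepsilon_0^2=CK^2n^{1/3}$.

So, with probability at least $1-\delta/4$, every $u_0$-open path has at most $C(d,\delta)n^{1/3}$ edges. Since $\pi_0$ has at most $C\log K$ edges that are not $u_0$-open, the bound follows.

### 4.2 Lower bound

Let $\varepsilon=1/L$ and $k=\lfloor\eta L\rfloor$, with $\eta$ small. We may assume $k\ge1$, since $H_2\ge1$. Apply Lemma 6 with the empty history, $f=\mathbf 1_{(0,1)}$, $\Lambda=\Lambda_0=1$, $\mathcal K=\{k\}$ and $|A|=|B|=\lceil n^{3/5}\rceil$.

Call $\gamma$ good if $w(\gamma)<Q(1+\varepsilon)$ and no $(1+\varepsilon)$-open path edge-disjoint from $\gamma$ joins two of its vertices. A good path is a geodesic, since every detour contains an edge heavier than the whole path.

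With labels of density $f$, the first condition fails with probability at most $kI/Q(1+\varepsilon)\le2\eta$. For the second, put $r=\lceil1/\varepsilon\rceil$ and fix two vertices of $\gamma$. By (3), a fresh open path with at most $2r$ edges joins them with probability at most $Cr/n\le C\varepsilon^2$. By Lemma 4 and BK, a longer one does so with probability at most $C\varepsilon^2$. So the second condition fails with probability at most $Ck^2\varepsilon^2\le C\eta^2$.

Thus $\Delta\le C\eta+o(1)$, uniformly in $F$. Taking $\eta$ small proves Theorem 1. ∎

## 5. Prescribed endpoints and strong disorder

A geodesic may have to cross very heavy edges near its endpoints. We remove this effect by stopping an exploration at a suitable time.

Call an edge *light* if its label is at most $1$, and *heavy* otherwise. Fix integers $b,m$ and a number $t\ge Q(1)$. For $v\in\{1,2\}$, add vertices in order of weighted distance from $v$, revealing all edges at each added vertex. Stop when at least $b$ light edges leave the ball, or when the ball has $m$ vertices. Call the resulting ball $\mathcal B_v$, and let $R_v$ be the distance of its last vertex.

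An edge leaving $\mathcal B_v$ from a vertex $x$ is *early* if its weight is at most $2(R_v-\operatorname{dist}(v,x))+t$. Let $\partial_v$ be the set of outer endpoints of early edges. Put
$$q=\sup_{y\ge0}\mathbb P\big(U>1,\ y\le Q(U)\le2y+t\big),\qquad \mathcal E=\frac b{\sqrt m}+\frac{1+m^2/n}b+\frac{m(b+mq)}n.$$

**Lemma 9.** Suppose $m=o(n)$. Then $\mathbb E|\partial_v|\le C(b+mq)$. Outside an event of probability $C\mathcal E+o(1)$, the following hold.

(a) After the exploration from $v$, there is a set $A_v\subset\partial_v$ of at least $b/2$ vertices, each having a free half-edge and a light edge to $\mathcal B_v$. After both explorations, either there are disjoint such sets $A_1,A_2$, or $\operatorname{dist}(1,2)\le R_1+R_2+2Q(1)$.

(b) If $\operatorname{dist}(1,2)\le R_1+R_2+t$, then the vertices of $\pi(1,2)$ outside $\mathcal B_1\cup\mathcal B_2$ form a fresh path from $\partial_1$ to $\partial_2$. It has at least one edge and weight at most $t$.

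*Proof.* **Size of $\partial_v$.** At most $b+d$ light edges leave the ball. Condition on an edge $e=xy$ being present, and run the exploration with $e$ declared heavy and of infinite weight. If $e$ really is heavy and leaves $\mathcal B_v$ from $x$, this change has no effect on the exploration, and $e$ weighs at least $R_v-\operatorname{dist}(v,x)$.

The modified exploration is independent of the label of $e$, and reaches $x\ne v$ with probability at most $Cm/n$. So $e$ is a heavy early edge leaving from $x$ with probability at most $Cqm/n$, or $q$ if $x=v$. Summing over half-edges gives the bound on $\mathbb E|\partial_v|$.

**(a)** We may assume $m^2/n\le b$. A *collision* is a pairing that lands on a touched vertex or creates a loop. The number $\chi$ of collisions, in one or both explorations, has mean at most $Cm^2/n$.

Let $Y_i$ count the light edges leaving the ball after $i$ steps. Let $V_i$ count the steps up to $i$ at which the new vertex is entered by a heavy edge. Let $M_i$ be the sum, over the first $i$ steps, of the number of light labels among the first $\nu$ new labels, minus one. We use independent dummy labels when fewer than $\nu$ are needed. Then $M$ is a random walk with increments $\mathrm{Bin}(\nu,1/\nu)-1$.

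After the first step, adding a vertex not involved in a collision changes $Y$ and $M+V$ by the same amount. Hence
$$|Y_i-M_i-V_i|\le C(1+\chi).\tag{11}$$
If $Y$ does not reach $b$ in $m$ steps, then $C(1+\chi)\ge b$ or $\max_{i\le m}M_i\le2b$. The latter has probability at most $Cb/\sqrt m$, by the standard estimate for a centered random walk with bounded steps. So $b$ light edges leave the ball, outside the allowed error.

A vertex outside the explored balls has only one revealed edge unless it was hit by a collision. Markov's inequality for $\chi$ now gives $A_v$. For the joint statement, enlarge each ball by the outer endpoints of its light edges. If the enlarged sets meet, the distance bound holds. Otherwise the same argument gives disjoint $A_1,A_2$.

Optional stopping in (11) also shows that the final value of $V$ has mean at most $Cb$.

**(b)** Write $\pi=\pi(1,2)$, and let $v'$ denote the endpoint other than $v$. The exploration from $v$ touches $v'$ with probability at most $Cm/n$; discard this event. Call $x$ *special for $v$* if $x\in\partial_v$, or if $x$ was added to $\mathcal B_v$ through a heavy edge.

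Each special vertex $x$ is identified at a stopping time at which it lies outside the current ball $\mathcal B$. If $x\in\pi$, the part of $\pi$ from $x$ to $v'$ avoids $\mathcal B$. Suppose also that $x$, or the next vertex of $\pi$ towards $v'$, lies in $\mathcal B_{v'}$. That vertex is then among the $m$ nearest to $v'$ in $G-\mathcal B$. So the first $m$ steps of the exploration from $v'$ in $G-\mathcal B$ touch $x$. This exploration uses fresh edges, so it touches $x$ with conditional probability at most $Cm/n$.

The expected number of special vertices is at most $C(b+mq)$. Therefore, outside the allowed error:

(∗) No vertex of $\pi$ that is special for $v$ lies in $\mathcal B_{v'}$, or is followed on $\pi$, towards $v'$, by a vertex of $\mathcal B_{v'}$.

Assume $\operatorname{dist}(1,2)\le R_1+R_2+t$. Let $e=xy$ be the edge by which $\pi$ leaves $\mathcal B_1$, and suppose $y\in\mathcal B_2$. By (∗), $e$ is not early for $\mathcal B_1$, so it is heavy. Then $x\notin\mathcal B_2$, since otherwise $x$ was added through $e$ and is special for $2$. So $e$ also leaves $\mathcal B_2$, and by (∗) it is not early for $\mathcal B_2$. Averaging the two lower bounds on its weight gives
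$$w(e)>(R_1-\operatorname{dist}(1,x))+(R_2-\operatorname{dist}(2,y))+t,$$
contradicting the assumed distance bound.

Thus $\pi$ has vertices outside both balls. The first is at distance at least $R_1$ from $1$, and the last is at distance at least $R_2$ from $2$. So the path between them weighs at most $t$, and both exit edges are early. By (∗), these two vertices are distinct. ∎

For the weights $e^{aZ}$, boundedness of the density gives
$$Q(u')\ge e^{cs(u'-u)}Q(u)\quad(u'>u),\qquad\text{and hence}\qquad\varepsilon_*\le C/s.\tag{12}$$

**Proof of Theorem 2(b).** By Theorem 1 it suffices to bound $H_0$ from below. For small $\eta>0$, take
$$b=\lceil\eta n^{1/3}\rceil,\quad m=\lceil\eta^{3/2}n^{2/3}\rceil,\quad K=\eta^{-3/2},\quad\varepsilon=Kn^{-1/3},\quad u=1+\varepsilon,\quad t=KQ(u).$$
By (12), $\varepsilon\ge\varepsilon_*$, and edges of weight at most $3t$ are $(1+C\varepsilon)$-open. Treating $y\le t$ and $y>t$ separately gives $q\le C\varepsilon+C/s\le C\varepsilon$. Thus $\mathcal E\le C\eta^{1/4}+o(1)$. Also $|\partial_v|\le n^{1/3}/\eta$ except with probability $C\eta$.

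We have $\varepsilon b\ge\eta^{-1/2}$ and $N_\varepsilon=K^3$. By Lemma 9(a) and Proposition 8(i)–(ii), both balls meet $\mathcal G_u$ and are joined by a $u$-open path with at most $C\varepsilon^{-1}\log K$ edges. The failure probability tends to zero with $\eta$.

Choose such a path with fewest edges, using only the two explorations, the graph, and the set of open edges. Given these data, its edges other than the first and last have uniform labels on $(0,u)$. By (1), its conditional mean weight is at most $CQ(u)\log K$. So it weighs at most $t$ except with probability $C(\log K)/K$, and Lemma 9(b) applies.

By (3), the expected number of fresh $(1+C\varepsilon)$-open paths from $\partial_1$ to $\partial_2$ with at most $xn^{1/3}$ edges is at most $C\eta^{-2}xe^{CKx}$. Let $n\to\infty$, then $x\to0$, then $\eta\to0$. ∎

## 6. The sharp constants

We prove Theorem 2(a), the *crossover case*, together with Theorem 3, the *fixed case*. In the fixed case put $s=1$. In both cases write
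$$N=n/s^3\to\infty,\qquad\ell=s\log N.$$

### 6.1 Normalization and tilting

For the weights $e^{a(Z-z_c)}$, dominated convergence gives
$$\varphi(\theta)=1+\frac\nu a\int_{\mathbb R}\big(e^{-\theta e^x}-\mathbf 1_{x<0}\big)\,p(z_c+x/a)\,dx=1-\frac{\log\theta+\gamma_E+o(1)}s,$$
where $\gamma_E$ is Euler's constant. In both cases, rescale the weights so that $\varphi(1)=1$. Then
$$-s\log\varphi(\theta)\to\Psi(\theta)\qquad(\theta>0),\tag{13}$$
with $\Psi(\theta)=\log\theta$ in the crossover case. By concavity the derivatives converge too. In both cases $\Psi(\infty)=\infty$, $\alpha_0=1/\Psi'(1)$ and $Q(1)\asymp1$. In the crossover case, $Q(1+K/s)=O(1)$ for each fixed $K$.

For fixed $\theta>1$, (2) and (13) show that the label sequences of weight at most $t$, of all lengths together, have volume at most
$$C_\theta\,s\,e^{\theta t}.\tag{14}$$

Let $f_\theta=e^{-\theta Q}/\varphi(\theta)$. Under this label density an edge weight has mean $(\Psi'(\theta)+o(1))/s$ and variance $O(1/s)$. In the crossover case the variance bound holds because $\log Q(U)$ has density at most $C/s$.

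Apply Kolmogorov's inequality to a path of $O(\ell)$ edges with these labels. Whp all its subpaths $\gamma$ satisfy
$$w(\gamma)=\frac{|\gamma|}s\Psi'(\theta)+o(\log N),\qquad\log f_\theta(\gamma)=\frac{|\gamma|}s\Psi'(\theta)g(\theta)+o(\log N),\tag{15}$$
where $g(\theta)=\Psi(\theta)/\Psi'(\theta)-\theta$.

The function $g$ increases on $[1,\infty)$ from $-1$ to $\infty$. In the crossover case $g=\theta\log\theta-\theta$. In the fixed case $g'=-\Psi\Psi''/\Psi'^2>0$ for $\theta>1$, and $\Psi'g=\int f_\theta\log f_\theta\to\infty$ because $f_\theta$ concentrates at $0$.

So for $i=1,2$ there is $\theta_i>1$ with $g(\theta_i)=i-1$. Differentiation shows that $\theta_i$ attains the infimum defining $\alpha_i$, and that $\alpha_i=1/\Psi'(\theta_i)$.

### 6.2 Connecting two sets

**Lemma 10.** For all $\eta,D>0$ there is $\zeta>0$ such that the following holds for large $n$. Fix a history of at most $s^2N^{1/2}$ edges. Let $A,B$ be disjoint sets, each consisting of at least $\eta\ell$ vertices with free half-edges. With probability at least $1-N^{-D}$, using only fresh edges:

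(a) at least $s^2N^\zeta$ vertices are within weighted distance $\eta\log N$ of $A$;

(b) $A$ and $B$ are within weighted distance $(1+\eta)\log N$.

*Proof.* **Step 1: enlarging the sets.** Reduce both sets to size $\lceil\eta\ell\rceil$. Choose $u=1+\varepsilon$ and $\kappa$ satisfying (6), with $\varepsilon\asymp1/s$ and $\kappa s\ge3(D+1)/\eta$. In the crossover case use the standard choice with $\varepsilon=K/s$ and $K$ large. In the fixed case choose $\kappa$, then $u$ close to $\nu$, then $\rho$ small.

Open edges have weight at most $C_1$ and mean weight at most $C_1/s$; in the crossover case use (1). Here and below, $C_1,c_2$ may depend on $\eta,D$ but not on $\zeta$.

Search breadth-first for $T=\lceil s^2N^{3\zeta}\rceil$ steps, from one half-edge at each vertex of $A$. By Lemma 7, except with probability $N^{-D-1}$, we discover at least $c_2T$ vertices. At least $c_2sN^{3\zeta}$ of them retain active half-edges, and all have depth at most $C_1\zeta\ell$.

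Given the graph and the set of open edges, the open labels are independent and uniform. By Chernoff's bound, the search path to any one discovered vertex weighs more than $\frac\eta2\log N$ with probability at most
$$(2eC_1^2\zeta/\eta)^{\eta\log N/(2C_1)}.$$
This is at most $N^{-D-1}$ for small $\zeta$. Markov's inequality gives (a). It also gives a set $A'$ of at least $\frac12c_2sN^{3\zeta}$ vertices with free half-edges, within distance $\frac\eta2\log N$ of $A$.

By (4), this search hits fewer than half the vertices of $B$, except with probability $N^{-D-1}$. Repeat it from the others to obtain $B'$. Likewise, the second search hits fewer than half of $A'$; discard those it hits. The total failure probability is $O(N^{-D-1})$. If $A'$ meets $B'$ we are done.

**Step 2: repeated trials.** Make $\lceil\log N\rceil$ trials. In each, choose $\lceil sN^{2\zeta}\rceil$ sources in $A'$ and as many targets in $B'$, all still having free half-edges. Explore the fresh weighted ball of radius $\tau=(1-3\zeta)\log N$ around the sources. Abandon the trial if the ball reaches $s^2N^{1-\zeta/3}$ vertices. The trial succeeds if it reaches a target.

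The history always has at most $s^2N^{1-\zeta/4}$ edges. By (4), the supply of sources and targets runs out with probability at most $N^{-D-1}$.

Given the past, each trial succeeds with probability $1-o(1)$, uniformly. Indeed, by (14) with $\theta$ close to $1$, the expected size of the ball is $O(s^2N^{2\zeta}e^{\theta\tau})=O(s^2N^{1-\zeta/2})$. So the trial is abandoned with probability $o(1)$.

Now apply Lemma 6 with $f=f_1\le1$, $\Lambda=1$ and $\Lambda_0=N^{-1+3.75\zeta}$. Let $\mathcal K$ consist of $\lceil s\rceil$ consecutive integers starting at $\lceil(1-3.5\zeta)\alpha_0\ell\rceil$. Let good mean (5) together with $w(\gamma)\le\tau$. By (15), $\beta=o(1)$. The last term of $\Delta$ is at most $N^{-\zeta/4}$, and the others also tend to zero. So whp a target lies within distance $\tau$.

All trials fail with probability at most $o(1)^{\log N}\le N^{-D-1}$. This proves (b). ∎

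### 6.3 Trimming geodesics

Fix a small $\eta>0$ and put $k_\eta=\lceil\eta\ell\rceil$.

**Lemma 11.** In the crossover case there is $C_\eta$ such that whp every geodesic, after deletion of $k_\eta$ edges at each end, has weight at most $C_\eta\log N$.

*Proof.* Use the levels (8) with $\varepsilon_0=K/s$, where $K$ is a large constant. By (12), $\varepsilon_0\ge\varepsilon_*$. Define $W_j$ as in Section 4.1, and put $W_{J+1}=\infty$. By (12), a path of weight at most $W_{j+1}$ is $(1+\varepsilon_jN_j)$-open. For $j<J$ and large $K$, (12) also gives
$$\varphi\big(1/Q(u_{j+1})\big)\le u_{j+1}+C/s\le u_j^{5/4}.$$
By (2), the sequences of length $k_j$ and weight at most $W_{j+1}$ therefore have volume at most $N_j^Cu_j^{5k_j/4}$. This also holds for $j=J$, since $\nu\le u_J^{7/6}$.

Choose $M$ large, independently of $K$. By (9) and Lemma 5, except with probability $C/N_j$, every path of $2k_j$ edges and weight at most $W_{j+1}$ meets $\mathcal G_{u_j}$. By Proposition 8(iii), deleting $2k_j$ edges from each end of a geodesic of weight at most $W_{j+1}$ then leaves weight at most $W_j$.

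The failure probabilities sum to $o(1)$. At each end we delete $2\sum_jk_j\le CM(s/K)\log(NK^3)$ edges, which is at most $k_\eta$ for large $K$. Finally, $W_0=O(\log N)$. ∎

In the crossover case call a path *tame* if it weighs at most $C_\eta\log N$. In the fixed case call every path tame.

Put $\varepsilon'=(\log N)/s$, so that $n\varepsilon'^3=N^{1+o(1)}$ and $\lceil1/\varepsilon'\rceil=o(\ell)$. Tame paths and paths of weight $O(\log N)$ are $(1+\varepsilon')$-open. Tame label sequences of length $O(\ell)$ have volume $N^{O(1)}$; in the crossover case use (2) with $\theta=1$. Lemma 5 and (2) now give two facts.

**(L)** Fix $x>0$, $\theta>1$ and $y>(1+\theta x)/\Psi(\theta)$. Whp every path of weight at most $x\log N$ has fewer than $y\ell$ edges.

**(T)** Let $k=O(\ell)$. Suppose the events $E_\gamma$ satisfy the hypothesis of Lemma 5 with $\beta=O(N^{-D})$, for a large enough constant $D$. Whp every tame path of $k+k_\eta$ edges has a $k$-edge subpath for which $E_\gamma$ fails. The same holds for fresh paths given a history.

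### 6.4 Upper bound for $H_2$

Fix $\theta>1$ and $y>(1+\theta(1+\eta))/\Psi(\theta)$, and let $k=\lceil y\ell\rceil+2k_\eta$. Let $E_\gamma$ be the event that no path of weight at most $(1+\eta)\log N$, edge-disjoint from $\gamma$, joins the first $k_\eta$ vertices of $\gamma$ to the last $k_\eta$. By Lemma 10(b), (T) applies.

So whp a geodesic with at least $k+3k_\eta$ edges contains a $k$-edge subpath $\gamma$ for which $E_\gamma$ fails. As $\gamma$ is a geodesic, its middle $\lceil y\ell\rceil$ edges weigh at most $(1+\eta)\log N$. This contradicts (L). Letting $\eta\to0$ and optimizing over $\theta$ gives $H_2\le(\alpha_2+o_P(1))\ell$.

### 6.5 The typical length and the upper bound for $H_1$

By Lemma 10(a) and (T), there is $\zeta_0>0$ such that whp every tame path of $2k_\eta$ edges has at least $s^2N^{\zeta_0}$ vertices within distance $\eta\log N$. Fix $0<\zeta<\min(\zeta_0,\eta)/10$, and use Section 5 with
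$$b=\lceil sN^\zeta\rceil,\qquad m=\lceil s^2N^{3\zeta}\rceil,\qquad t=(1+2\eta)\log N.$$
Here $q\le C(\log t)/s$, by (12) in the crossover case and trivially in the fixed case. So $\mathcal E\to0$, and whp $|\partial_v|\le sN^{4\zeta}$.

**Inside the balls.** Consider a geodesic from $v$ to a vertex of $\mathcal B_v$, with at least $4k_\eta$ edges. Let $z$ be its vertex after $3k_\eta$ edges. The $2k_\eta$ edges before $z$ are tame, so more than $m$ vertices lie within distance $\operatorname{dist}(v,z)+\eta\log N$ of $v$.

Hence $R_v\le\operatorname{dist}(v,z)+\eta\log N$, and the part after $z$ weighs at most $\eta\log N$. By (L) with $\theta=1/\eta$, whp every geodesic from $v$ inside $\mathcal B_v$ has at most
$$\big(5\eta+3/\Psi(1/\eta)\big)\ell\tag{16}$$
edges. The coefficient tends to zero with $\eta$.

**The typical length.** By Lemmas 9(a) and 10(b), whp $\operatorname{dist}(1,2)\le R_1+R_2+t$, so Lemma 9(b) applies.

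Fix $y>0$ with $y\ne\alpha_0$. There is $\theta$ near $1$ with $\theta-1-y\Psi(\theta)<0$, where $\theta>1$ if $y>\alpha_0$ and $\theta<1$ if $y<\alpha_0$. Count the fresh paths from $\partial_1$ to $\partial_2$ of weight at most $t$, having at least $y\ell$ edges in the first case and at most $y\ell$ in the second. By (2), (3) and (13), their expected number is at most
$$\frac{Cs^2N^{8\zeta}}n\,e^{\theta t}\sum_k\varphi(\theta)^k\le N^{8\zeta-1+\theta(1+2\eta)-y\Psi(\theta)+o(1)},$$
where $k$ runs over the stated range. This tends to zero for small $\eta$. With (16), it proves $H_0/\ell\to\alpha_0$.

**Upper bound for $H_1$.** Condition on the exploration from $1$. For a fresh path $\gamma$ with $k=2k_\eta$ edges, let $E_\gamma$ be the event that $\gamma$ is farther than $(1+\eta)\log N$ from $A_1$, using fresh edges off $\gamma$.

If at least half the vertices of $\gamma$ were untouched, Lemma 10(b) applies to those vertices and $A_1\setminus\gamma$. It bounds the probability of $E_\gamma$ by $N^{-D}$. The expected number of other fresh $k$-edge paths is at most $dn\nu^{k-1}2^k(Cm/n)^{k/2-1}\le n\nu^kN^{-D}$. By (T), whp every fresh tame path of $3k_\eta$ edges is within $(1+\eta)\log N$ of $A_1$.

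Take a geodesic from $1$ with more than $5k_\eta$ fresh edges. The $3k_\eta$ edges preceding its last $k_\eta$ edges are fresh and tame. So their first vertex $z$ has $\operatorname{dist}(1,z)\le R_1+t$. It follows that the geodesic leaves $\mathcal B_1$ by an early edge, and that its part from $\partial_1$ to $z$ weighs at most $t$.

Count the fresh paths from $\partial_1$ with $\lceil y\ell\rceil$ edges and weight at most $t$ that extend by $\lceil1/\varepsilon'\rceil$ further $(1+\varepsilon')$-open fresh edges. By (2) and Lemma 4, their expected number is at most
$$CsN^{4\zeta}\,\varepsilon'\,e^{\theta t}\varphi(\theta)^{y\ell}=N^{4\zeta+\theta(1+2\eta)-y\Psi(\theta)+o(1)}.$$
For $\theta>1$, $y>\theta/\Psi(\theta)$ and small $\eta$, this tends to zero. With (16), it gives $H_1\le(\alpha_1+o_P(1))\ell$.

### 6.6 Lower bounds for $H_1$ and $H_2$

For $i=1,2$, apply Lemma 6 with $f=f_{\theta_i}$. Let $\mathcal K$ consist of $\lceil s\rceil$ consecutive integers starting at $\lceil(1-2\eta)\alpha_i\ell\rceil$. The remaining data are as follows.

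- For $i=2$, use the empty history, $|A|=|B|=\lfloor sN^{1-\eta/3}\rfloor$ and $\Lambda=\Lambda_0=N^{1-\eta}$. Put $\partial=\varnothing$.
- For $i=1$, use the exploration from $1$ in Section 6.5. Take $A=A_1$, a set $B$ of $\lfloor sN^{1-\zeta/4}\rfloor$ untouched vertices, and $\Lambda=\Lambda_0=N^{\zeta/2}$. Put $\partial=\partial_1$.

A *bypass* of a candidate $\gamma$ is a nonempty fresh path, edge-disjoint from $\gamma$, from a vertex of $\partial\cup\gamma$ to a vertex of $\gamma$, with weight at most $(1-\eta)\log N+Q(1)$. Call $\gamma$ good if it satisfies (5), weighs at most $(1-\eta)\log N$, and has no bypass.

With labels of density $f$, the first two conditions hold whp, by (15) and $g(\theta_i)=i-1$. By (3) and (14), the expected number of bypasses is
$$O\Big(\frac{(sN^{4\zeta}+\ell)\,\ell\,s\,N^{\theta(1-\eta)}}n\Big)=N^{4\zeta+\theta(1-\eta)-1+o(1)}.$$
This tends to zero for $\theta>1$ close to $1$, so $\beta=o(1)$. Each other term of $\Delta$ is bounded by a negative power of $N$. In particular, the last term is $O(N^{-\eta/3})$ for $i=2$ and $O(N^{-\zeta/4})$ for $i=1$. Hence whp a good candidate $\gamma$ exists.

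For $i=2$, the absence of a bypass makes $\gamma$ a geodesic.

For $i=1$, let $x$ be the last vertex of $\gamma$. Then $\operatorname{dist}(1,x)\le R_1+Q(1)+w(\gamma)$. So $\pi(1,x)$ leaves $\mathcal B_1$ by an early edge and continues from $\partial_1$ along a fresh path of weight at most $w(\gamma)+Q(1)$. Only the first vertex of $\gamma$ lies in $\partial_1$, so this fresh path either equals $\gamma$ or contains a bypass. Therefore $\pi(1,x)$ contains $\gamma$.

In both cases $H_i\ge(1-2\eta)\alpha_i\ell$ whp. Letting $\eta\to0$ completes the proofs of Theorems 2(a) and 3. ∎

## References

1. L. Addario-Berry, N. Broutin, C. Goldschmidt, G. Miermont. The scaling limit of the minimum spanning tree of the complete graph. *Ann. Probab.* 45 (2017).
2. L. Addario-Berry, N. Broutin, G. Lugosi. The longest minimum-weight path in a complete graph. *Combin. Probab. Comput.* 19 (2010).
3. L. Addario-Berry, N. Broutin, B. Reed. Critical random graphs and the structure of a minimum spanning tree. *Random Structures Algorithms* 35 (2009).
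4. L. Addario-Berry, S. Sen. Geometry of the minimal spanning tree of a random 3-regular graph. arXiv:1810.03802.
5. H. Amini, Y. Peres. Shortest-weight paths in random regular graphs. arXiv:1210.2657.
6. S. Bhamidi, R. van der Hofstad. Weak disorder asymptotics in the stochastic mean-field model of distance. arXiv:1002.4362.
7. S. Bhamidi, R. van der Hofstad, G. Hooghiemstra. Universality for first passage percolation on sparse random graphs. *Ann. Probab.* 45 (2017), 2568–2630.
8. L. A. Braunstein, S. V. Buldyrev, R. Cohen, S. Havlin, H. E. Stanley. Optimal paths in disordered complex networks. *Phys. Rev. Lett.* 91 (2003), 168701.
9. Y. Chen, E. López, S. Havlin, H. E. Stanley. Universal behavior of optimal paths in weighted networks with general disorder. arXiv:cond-mat/0508759.
10. M. Eckhoff, J. Goodman, R. van der Hofstad, F. R. Nardi. Long paths in first passage percolation on the complete graph II. Global branching dynamics. arXiv:1512.06145.
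11. G. Grimmett. *Percolation*, 2nd ed. Springer, 1999.
12. A. Nachmias, Y. Peres. Critical random graphs: diameter and mixing time. *Ann. Probab.* 36 (2008).
13. S. Sreenivasan, T. Kalisky, L. A. Braunstein, S. V. Buldyrev, S. Havlin, H. E. Stanley. Effect of disorder strength on optimal paths in complex networks. arXiv:cond-mat/0405196.
14. N. C. Wormald. Models of random regular graphs. In *Surveys in Combinatorics 1999*, Cambridge University Press.
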